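# A short proof of the band-gap theorems for photonic crystals made of thin rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holzmann and Lotoreichik showed that a periodic array of thin dielectric rods can be designed to have TM band gaps around finitely many prescribed frequencies. They also showed that it has no TE gaps in a given bounded range. We give short elementary proofs of both theorems. The TM proof averages one Bloch wave over the rods and needs neither point interactions nor resolvent convergence. For rods of size $r$, it improves the width of the gaps from order $r^2|\ln r|$ to the sharp order $1/|\ln r|$. The TE proof uses only that the excess permittivity has a small integral over a period cell.

## 1. Introduction

### The model

Fix $0<\lambda_1<\dots<\lambda_N$ and a bounded domain $\Omega\subset\mathbb R^2$ containing $0$. Let $\Lambda\subset\mathbb R^2$ be a lattice with period parallelogram $Q$. Let $y_1,\dots,y_N$ be distinct modulo $\Lambda$, and let $c_1,\dots,c_N\in\mathbb R$. For small $r>0$ put
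$$
L=|\ln r|,\qquad D_j=y_j+r\Omega,\qquad
w_r=1+\frac1{r^2}\sum_{j=1}^N\Big(\frac{2\pi}{\lambda_j|\Omega|L}+\frac{c_j}{L^2}\Big)\mathbf 1_{D_j+\Lambda}.
$$
The *rods* are the $\Lambda$-translates of the sets $D_j$. We always take $r$ so small that the rods are disjoint and $w_r>1$ on them.

The TM and TE modes are governed, respectively, by
$$
\Theta_r=-w_r^{-1}\Delta,\qquad \Upsilon_r=-\operatorname{div}(w_r^{-1}\nabla)
$$
in $L^2(\mathbb R^2)$. The operator $\Theta_r$ has domain $H^2(\mathbb R^2)$ and is self-adjoint for the equivalent inner product with weight $w_r$. The operator $\Upsilon_r$ is defined by its quadratic form on $H^1(\mathbb R^2)$.

### Previous results

Holzmann and Lotoreichik [HL, Theorems 1.1 and 1.2] proved the following.

* **(TM)** There are $\Lambda$ and $c_1,\dots,c_N$ such that $(\lambda_n-\lambda_1r^2L,\ \lambda_n+\lambda_1r^2L)\subset\rho(\Theta_r)$ for all $n$ and all sufficiently small $r$.
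* **(TE)** For every $E>0$, one has $[0,E]\subset\sigma(\Upsilon_r)$ for all sufficiently small $r$.

Their proof of (TM) first establishes norm resolvent convergence of $-\Delta-\lambda_n(w_r-1)$ to a Hamiltonian with a lattice of point interactions. This takes a long appendix, which relies on the one-centre analysis in [AGHH, Chapter I.5]. The proof then uses the band structure of the limit operator [AGHH, Theorem III.4.7] and a perturbation argument.

Their proof of (TE) uses the Rauch–Taylor theorem on domains with small holes [RT] and the overlap of the free bands, quoted from [DT, K]. I know of no other proof of either statement.

### Results

Write $\Lambda=\ell\Lambda_0$, where $\Lambda_0$ has cells of area one. Thus $|Q|=\ell^2$.

**Theorem A.** *For every $\Lambda_0$ and $\Omega$ there is $\kappa>0$ with the following property. Suppose that $\lambda_N\ell^2\le\kappa$ and*
$$
c_j=\frac{2\pi}{\lambda_j|\Omega|}\Big(\frac{\pi}{\lambda_j\ell^2}-\ln\ell\Big),\qquad j=1,\dots,N. \tag{1}
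$$
*Then, for every choice of the centres $y_j$ and all sufficiently small $r$,*
$$
\Big[\lambda_n-\frac{3}{\ell^2L},\ \lambda_n+\frac{3}{\ell^2L}\Big]\subset\rho(\Theta_r),\qquad n=1,\dots,N.
$$

Since $r^2L=o(1/L)$, this implies (TM). As in [HL], neither the lattice nor the $c_j$ depend on the centres. Section 5 shows that the constant $3$ cannot be replaced by $4$ on either side.

**Theorem B.** *For every lattice $\Lambda$ and every $E>0$ there is $\eta_0>0$ such that*
$$
[0,E]\subset\sigma\big(-\operatorname{div}(w^{-1}\nabla)\big)
$$
*for every $\Lambda$-periodic $w\in L^\infty(\mathbb R^2)$ with $w\ge1$ and $\int_Q(w-1)\le\eta_0$.*

Since $\int_Q(w_r-1)=O(1/L)$, this implies (TE) for all lattices, centres and coefficients.

The main contribution is the two proofs. They also yield the sharp order of the TM gaps and the absence of any geometric hypothesis in Theorem B, both of which appear to be new. The only outside tools are basic Floquet theory, Parseval's identity, the fundamental solution of the Laplacian and, for Theorem B, the min–max principle and the Sobolev–Poincaré inequality.

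### Origins of the ideas

Two ideas come from [HL]: taking a small period in (TM), and deducing (TE) from the convergence of band functions.

Describing each small scatterer by one number is Foldy's method [F]. For lattices, see the matched asymptotics of Schnitzer and Craster [SC] and the integral-equation reduction of Alexopoulos and Davies [AD]. The latter assumes a positive distance from the free dispersion relation. We must treat every quasimomentum, and Lemma 1 does this by splitting off one Fourier mode.

An $L^1$ condition close to that of Theorem B was used by Capdeboscq and Ong [CO] for boundary value problems with extreme conductivities.

## 2. Floquet theory

Let $\Lambda^*=\{\gamma:\gamma\cdot\Lambda\subset2\pi\mathbb Z\}$ and $e_\xi(x)=e^{i\xi\cdot x}$. A function $u$ on $\mathbb R^2$ is *$\theta$-quasiperiodic* if $e_{-\theta}u$ is $\Lambda$-periodic. Its Fourier coefficients are
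$$
\hat u(\xi)=\frac1{|Q|}\int_Q u\,e_{-\xi},\qquad \xi\in\theta+\Lambda^*.
$$
We write $\|u\|_p$ for its $L^p$ norm over one cell. We call $\theta$ *reduced* if it is a shortest vector in $\theta+\Lambda^*$. Every coset has a reduced representative, and the reduced vectors form a bounded set.

We use the following standard facts [K, BHPW]. Let $w\ge1$ be bounded and periodic. On $\theta$-quasiperiodic $H^1_{\rm loc}$ functions, consider the form $\int_Q|\nabla u|^2$ in $L^2(Q,w\,dx)$ and the form $\int_Qw^{-1}|\nabla u|^2$ in $L^2(Q)$. They define self-adjoint operators with discrete spectrum, called the *fibres* of $-w^{-1}\Delta$ and $-\operatorname{div}(w^{-1}\nabla)$ at $\theta$. In each case the $k$-th eigenvalue is continuous in $\theta$, and the spectrum of the operator on $\mathbb R^2$ is the union of the spectra of its fibres.

In particular, $\lambda\in\sigma(\Theta_r)$ if and only if $-\Delta u=\lambda w_ru$ has a nonzero $\theta$-quasiperiodic solution $u\in H^2_{\rm loc}$ for some reduced $\theta$.

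## 3. Proof of Theorem A

Let $b$ be the length of a shortest nonzero vector of $\Lambda_0^*$. Fix an open disc centred at $0$ whose $\Lambda_0$-translates are disjoint. Fix a smooth function $\chi$, compactly supported in this disc and equal to $1$ near $0$. Put
$$
g(x)=\frac1{2\pi}\,\chi(x/\ell)\ln\frac{\ell}{|x|}.
$$
Then $g\in L^1(\mathbb R^2)\cap L^2(\mathbb R^2)$, and $-\Delta g=\delta_0-h$ with $h$ smooth and supported in $\operatorname{supp}g$. Convolutions are taken over $\mathbb R^2$.

**Lemma 1.** *Let $0\le\lambda\ell^2\le b^2/8$ and let $\theta$ be reduced. If $u\in H^2_{\rm loc}$ is $\theta$-quasiperiodic and $f=(-\Delta-\lambda)u$, then*
$$
\|u-\hat u(\theta)e_\theta-g*f\|_\infty\le C_0\|f\|_1,
$$
*where $C_0$ depends only on $\Lambda_0$ and $\chi$.*

*Proof.* The statement is invariant under dilation, so take $\ell=1$. Put $v=u-\hat u(\theta)e_\theta$.

For $0\ne\gamma\in\Lambda^*$ we have $|\gamma|\le|\theta+\gamma|+|\theta|\le2|\theta+\gamma|$. Hence $|\theta+\gamma|^2-\lambda\ge|\gamma|^2/8$, and Parseval's identity gives
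$$
\|v\|_2^2=\sum_{\gamma\ne0}\frac{|\hat f(\theta+\gamma)|^2}{(|\theta+\gamma|^2-\lambda)^2}\le64\,\|f\|_1^2\sum_{\gamma\ne0}|\gamma|^{-4}.
$$
Convolving the equation $(-\Delta-\lambda)v=f-\hat f(\theta)e_\theta$ with $g$ gives
$$
v-g*f=(h+\lambda g)*v-\hat f(\theta)\,g*e_\theta .
$$
The right side is bounded pointwise by $\|h+\lambda g\|_{L^2(\mathbb R^2)}\|v\|_2+\|g\|_{L^1(\mathbb R^2)}\|f\|_1$. ∎

The next statement is an approximate dispersion relation near $\lambda_n$. The gap arises because the fraction in (2) always has modulus at least one.

**Proposition 2.** *Assume (1) and $\lambda_N\ell^2<b^2/8$. Let $r\to0$ along a sequence. For each $r$, let $u\neq0$ be a $\theta$-quasiperiodic solution of $-\Delta u=\lambda w_ru$, where $\theta=\theta(r)$ is reduced and $\lambda=\lambda(r)\to\lambda_n$. Put $\tau=\ell^2L(\lambda-\lambda_n)$. Then eventually $|\theta|^2\ne\lambda$, and*
$$
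\Big|\tau-(\pi+o(1))\,\frac{\lambda+|\theta|^2}{\lambda-|\theta|^2}\Big|\le K\lambda_n\ell^2+o(1), \tag{2}
$$
*where $K>0$ depends only on $\Lambda_0$ and $\Omega$.*

*Proof.* Translate so that $y_n=0$. The function $f=(-\Delta-\lambda)u=\lambda(w_r-1)u$ vanishes off the rods. Put
$$
q_j=\int_{D_j}f,\qquad s_j=\int_{D_j}|f|,\qquad m_j=\lambda\int_{D_j}(w_r-1),\qquad a=\hat u(\theta),\qquad R=\frac1{2\pi}\ln\frac\ell r .
$$
The means of $u$ and $|u|$ over $D_j$ are $q_j/m_j$ and $s_j/m_j$. By the definition of $w_r$,
$$
\frac1{m_j}=\Big(\frac{\lambda_j}{\lambda_n}+o(1)\Big)R. \tag{3}
$$
If $f=0$, then $u$ vanishes on the rods and equals $ae_\theta$ by Lemma 1, so $u=0$. Thus $f\ne0$, and we may normalise $u$ so that
$$
\|f\|_1=\sum_js_j=1,\qquad q_n\ge0 .
$$

*Step 1: average over a rod.* For $x,z\in D_j$ and small $r$,
$$
g(x-z)=R+\frac1{2\pi}\ln\frac r{|x-z|}.
$$
By scaling, the mean over $x\in D_j$ of the modulus of the last term is bounded, uniformly in $z\in D_j$, by a constant depending only on $\Omega$.

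For $x\in D_j$, the other translates of $D_j$ do not contribute to $g*f(x)$. The rods $D_i+\Lambda$ with $i\ne j$ stay a fixed distance away from $D_j$. They therefore contribute at most $C'\sum_{i\ne j}s_i=C'(1-s_j)$, with $C'$ independent of $r$. Lemma 1 now gives
$$
\frac1{|D_j|}\int_{D_j}\big|u-ae_\theta-Rq_j\big|\le C+C'(1-s_j),
$$
where $C$ depends only on $\Lambda_0$ and $\Omega$.

Let $p_j$ be the mean of $e_\theta$ over $D_j$. Then $|p_j|\le1$, and $p_n\to1$ because $\theta$ is bounded. The last display implies
$$
\Big|\Big(\frac1{m_j}-R\Big)q_j-ap_j\Big|\le C+C'(1-s_j) \tag{4}
$$
and
$$
\frac{s_j}{m_j}\le R|q_j|+|a|+C+C'. \tag{5}
$$

*Step 2: only the $n$-th rod is excited.* By (3) and (4) with $j=n$, we have $a=o(R)$. For $j\ne n$ we have $\lambda_j\ne\lambda_n$, so (3) and (4) then give $q_j\to0$.

By (3) and (5), $s_j\le(\lambda_n/\lambda_j)|q_j|+o(1)$ for every $j$. Hence $s_j\to0$ for $j\ne n$, and so $s_n\to1$. Since $q_n\le s_n\le q_n+o(1)$, also $q_n\to1$.

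*Step 3: use the remaining Fourier mode.* The Fourier coefficient at $\theta$ of $(-\Delta-\lambda)u=f$ gives
$$
\ell^2(|\theta|^2-\lambda)\,a=\sum_j\int_{D_j}f\,e_{-\theta}=q_n+o(1)\longrightarrow1 .
$$
In particular $|\theta|^2\ne\lambda$ eventually. Substitute this value of $a$ into (4) with $j=n$, and divide by $q_n$:
$$
\Big|R-\frac1{m_n}-\frac{1+o(1)}{\ell^2(\lambda-|\theta|^2)}\Big|\le C+o(1). \tag{6}
$$
We have $2\pi R=L+\ln\ell$, and (1) gives
$$
\frac{2\pi\lambda}{m_n}=\lambda_nL\Big(1+\frac{c_n\lambda_n|\Omega|}{2\pi L}\Big)^{-1}=\lambda_n(L+\ln\ell)-\frac\pi{\ell^2}+o(1).
$$
Hence $2\pi\lambda\ell^2(R-1/m_n)=\tau+\pi+o(1)$. Multiply (6) by $2\pi\lambda\ell^2$ and use
$$
\frac{2\pi\lambda+o(1)}{\lambda-|\theta|^2}-\pi=(\pi+o(1))\,\frac{\lambda+|\theta|^2}{\lambda-|\theta|^2}.
$$
This gives (2) with $K=2\pi C$. ∎

*Proof of Theorem A.* Take $\kappa=\min\{b^2/100,\ 1/(10K)\}$. If the conclusion fails, there are an index $n$, a sequence $r\to0$ and points $\lambda\in\sigma(\Theta_r)$ with $|\tau|=\ell^2L|\lambda-\lambda_n|\le3$. Then $\lambda\to\lambda_n$, and by Section 2, Proposition 2 applies. The fraction in (2) has modulus at least one, so
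$$
\liminf|\tau|\ge\pi-\tfrac1{10}>3,
$$
a contradiction. ∎

## 4. Proof of Theorem B

After a dilation we may assume $|Q|=1$. Throughout this section $w\ge1$ is bounded and periodic, and $\eta=\int_Q(w-1)$. Let $E_k(w,\theta)$ be the $k$-th eigenvalue of the fibre of $-\operatorname{div}(w^{-1}\nabla)$ at $\theta$.

We use the planar Sobolev–Poincaré inequality: if $S$ is a translated and dilated copy of $Q$, and $u_S$ is the mean of $u\in W^{1,1}(S)$, then
$$
\|u-u_S\|_{L^2(S)}\le C_Q\|\nabla u\|_{L^1(S)}. \tag{7}
$$
This is stated for discs in [EG, §4.5.2]. It transfers to $Q$ by a bi-Lipschitz map and is invariant under dilation.

**Lemma 3.** *For fixed $k$ and $\theta$, we have $E_k(w,\theta)\to E_k(1,\theta)$ as $\eta\to0$, uniformly in $w$.*

*Proof.* List $\theta+\Lambda^*$ as $\xi_1,\xi_2,\dots$ in order of nondecreasing length. By the min–max principle,
$$
0\le E_k(w,\theta)\le E_k(1,\theta)=|\xi_k|^2.
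$$
So we need only a lower bound, and we may assume $\xi_k\ne0$.

In the span of the first $k$ eigenfunctions for $w$, choose $u$ with $\|u\|_2=1$ and $\hat u(\xi_i)=0$ for $i<k$. Put $F=w^{-1/2}\nabla u$, so that $\|F\|_2^2\le E_k(w,\theta)\le|\xi_k|^2$.

Let $1/\varepsilon$ be a positive integer, and cut $Q$ into translates $S$ of $\varepsilon Q$. Let $P$ be the operator that replaces a function by its mean on each $S$. By Cauchy–Schwarz,
$$
\|\nabla u\|_{L^1(S)}^2\le\Big(\int_Sw\Big)\|F\|_{L^2(S)}^2\le(\varepsilon^2+\eta)\|F\|_{L^2(S)}^2 .
$$
Squaring (7) and summing over $S$ therefore gives
$$
\|u-Pu\|_2\le C_Q|\xi_k|\sqrt{\varepsilon^2+\eta}.
$$

Let $\Pi$ be the orthogonal projection of $L^2(Q)$ onto the span of $e_{\xi_1},\dots,e_{\xi_M}$. Since $P$ has finite rank, we can fix $M$, independently of $w$, so that $\|(1-\Pi)P\|\le\varepsilon$.

From $(\sqrt w-1)^2\le w-1$ and Cauchy–Schwarz we get $\|\nabla u-F\|_1\le\sqrt\eta\,|\xi_k|$. This bounds every Fourier coefficient of $\nabla u-F$. Since $\hat u(\xi_i)=0$ for $i<k$, it follows that
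$$
|\xi_k|\,\|\Pi u\|_2\le\|\Pi\nabla u\|_2\le\|F\|_2+\sqrt{M\eta}\,|\xi_k| .
$$
Combining these estimates,
$$
1\le\|\Pi u\|_2+\|(1-\Pi)Pu\|_2+\|u-Pu\|_2
\le\frac{E_k(w,\theta)^{1/2}}{|\xi_k|}+\sqrt{M\eta}+\varepsilon+C_Q|\xi_k|\sqrt{\varepsilon^2+\eta}.
$$
Let $\eta\to0$ and then $\varepsilon\to0$. ∎

*Proof of Theorem B.* By compactness of $[0,E]$, it suffices to show that each $t\ge0$ has a neighbourhood in $[0,\infty)$ that lies in the spectrum whenever $\eta$ is small enough.

Let $t>0$. The circle $|\theta|^2=t$ meets only finitely many of the circles $|\theta+\gamma|^2=t$ with $0\ne\gamma\in\Lambda^*$, each in at most two points. Choose $\theta$ on the first circle and on none of the others. Then $t=E_k(1,\theta)$ is a simple eigenvalue for some $k$, so $E_k(1,s\theta)=s^2t$ for $s$ near $1$.

Fix two such values $s_-<1<s_+$. By Lemma 3, $E_k(w,s_\pm\theta)\to s_\pm^2t$. The range of the continuous function $E_k(w,\cdot)$ is an interval contained in the spectrum. For small $\eta$ it therefore contains a fixed neighbourhood of $t$.

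For $t=0$ argue in the same way, using $E_1(w,0)=0$ and $E_1(w,\theta)\to E_1(1,\theta)>0$ for a fixed $\theta\notin\Lambda^*$. ∎

## 5. Sharpness of Theorem A

This section is not needed for (TM) or (TE).

**Proposition 4.** *Assume the hypotheses of Theorem A, with $\kappa$ as chosen in its proof. For small $r$, the spectrum of $\Theta_r$ meets both*
$$
\Big(\lambda_n-\frac4{\ell^2L},\ \lambda_n\Big)\qquad\text{and}\qquad\Big(\lambda_n,\ \lambda_n+\frac4{\ell^2L}\Big).
$$
*Thus $\lambda_1,\dots,\lambda_N$ lie in $N$ distinct gaps, each of length between $6/(\ell^2L)$ and $8/(\ell^2L)$.*

*Proof.* Fix a reduced $\theta$. Put $\psi=\mathbf 1_{D_n}/|D_n|$ and $\phi=g*\psi\in H^2(\mathbb R^2)$. For small $r$ the $\Lambda$-translates of $\operatorname{supp}\phi$ are disjoint, so $\phi$ defines a $\theta$-quasiperiodic trial function.

We have $\|\phi\|_2=O(1)$ and $-\Delta\phi=\psi-h*\psi=\psi+O(1)$ uniformly. As in Step 1 above, $\phi=R+O(1)$ on $D_n$ and $\phi=O(1)$ on the rods $D_j+\Lambda$ with $j\ne n$. On $D_n$ we also have
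$$
\psi/w_r=\Big(\int_{D_n}w_r\Big)^{-1}=\lambda_nR+O(1).
$$
Hence $(\Theta_r-\lambda_n)\phi$ is $O(1)$ on all rods and $O(1+|\phi|)$ elsewhere. Its norm in $L^2(Q,w_r\,dx)$ is therefore $O(1)$, while the norm of $\phi$ is at least a constant times $\sqrt L$. By the spectral theorem, the fibre at $\theta$ has an eigenvalue $\lambda=\lambda_n+O(L^{-1/2})$.

Apply Proposition 2 to this eigenvalue, recalling that $K\lambda_n\ell^2\le1/10$ and $\lambda_n\ell^2\le b^2/100$.

* For $\theta=0$, the fraction in (2) equals $1$. So $3<\tau<4$ for small $r$.
* Let $\theta$ be half of a shortest nonzero vector of $\Lambda^*$. It is reduced and $|\theta|=b/(2\ell)$, so the fraction tends to a limit in $[-13/12,-1]$. Hence $-4<\tau<-3$ for small $r$. ∎

## References

[AD] K. Alexopoulos and B. Davies, *Regularization of singular Bloch spectra by damping in photonic crystals*, arXiv:2611.36451.

[AGHH] S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics*, 2nd ed., AMS Chelsea, 2005.

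[BHPW] B. M. Brown, V. Hoang, M. Plum and I. G. Wood, *Floquet–Bloch theory for elliptic problems with discontinuous coefficients*, in Spectral Theory and Analysis, Oper. Theory Adv. Appl. 214, Birkhäuser, 2011, 1–20.

[CO] Y. Capdeboscq and S. C. Y. Ong, *Extending representation formulae for boundary voltage perturbations of low volume fraction to very contrasted conductivity inhomogeneities*, arXiv:2103.09644.

[DT] B. E. J. Dahlberg and E. Trubowitz, *A remark on two dimensional periodic potentials*, Comment. Math. Helv. 57 (1982), 130–134.

[EG] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[F] L. L. Foldy, *The multiple scattering of waves. I*, Phys. Rev. 67 (1945), 107–119.

[HL] M. Holzmann and V. Lotoreichik, *Spectral analysis of photonic crystals made of thin rods*, Asymptot. Anal. 110 (2018), 83–112; arXiv:1701.05107.

[K] P. Kuchment, *An overview of periodic elliptic operators*, Bull. Amer. Math. Soc. 53 (2016), 343–414.

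[RT] J. Rauch and M. Taylor, *Potential and scattering theory on wildly perturbed domains*, J. Funct. Anal. 18 (1975), 27–59.

[SC] O. Schnitzer and R. V. Craster, *Bloch waves in an arbitrary two-dimensional lattice of subwavelength Dirichlet scatterers*, arXiv:1604.07792.
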